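\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
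\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

\title{Noncommutative Crepant Resolutions of Almost All Toric Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a three-dimensional polytope with no four coplanar vertices, we show that every sufficiently large lattice polytope of approximately that shape defines a Gorenstein toric singularity with a noncommutative crepant resolution. Van den Bergh's existence conjecture therefore holds for a density one set of toric fourfolds, in every rank of the class group. The resolution is assembled from tilting objects on the toric threefold stacks attached to a planar projection of the polytope. We construct these objects by minimizing a discrete Dirichlet energy over integer-valued functions, and we show that varying the energy changes them by spherical twists.
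\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Using dimer models, Broomhead \cite{Bro} proved that every three-dimensional Gorenstein toric singularity has a noncommutative crepant resolution, or NCCR. For a normal Gorenstein domain $R$ this is an algebra $\End_R(N)$, with $N$ a nonzero finitely generated reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$ \cite{VdB04}. Van den Bergh has conjectured that affine Gorenstein toric varieties have NCCRs in every dimension \cite[Conjecture 3.7]{VdB23}. In this paper we prove the conjecture for almost all toric varieties of dimension four, the first dimension in which it is open.

The varieties in question correspond to three-dimensional lattice polytopes $P \subset \bR^3$. We write $R_P$ for the coordinate ring of the toric variety of the cone over $P \times \{1\}$. If $P$ has $d$ vertices, the class group of $R_P$ has rank $d-4$.

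\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Let $Q \subset \bR^3$ be a three-dimensional convex polytope with vertices $q_1, \dots, q_d$, no four of which are coplanar. There is an $\varepsilon > 0$ with the following property. If $t > 1/\varepsilon$ and $P$ is the convex hull of points $p_1, \dots, p_d \in \bZ^3$ with $|p_i - tq_i| < \varepsilon t$, then $R_P$ has an NCCR.
\end{theorem}

No divisibility or other arithmetic condition is placed on the $p_i$, and this is what makes the following count possible.

\begin{corollary}\label{cor:density}
Fix $d \geq 4$. Among the $d$-tuples of lattice points in $[-t,t]^3$ which are the vertices of a three-dimensional polytope $P$, the proportion for which $R_P$ has an NCCR tends to $1$ as $t \to \infty$.
\end{corollary}

Another special case is that if a lattice polytope $P$ has no four coplanar vertices, then $R_{kP}$ has an NCCR for all but finitely many $k$. We do not prove the conjecture for every toric fourfold. The argument needs the convexity of $P$ to dominate certain rounding errors, and it does not reach polytopes which are small or nearly degenerate.

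\subsection*{Projections and twists}
Project $P$ to a polygon $\bar P$. The upper and lower boundaries of $P$ give two triangulations of $\bar P$, hence two stacky crepant resolutions $Y_+$ and $Y_-$ of the threefold $\Spec R_{\bar P}$. The forgotten coordinate gives a line bundle $\cO(1)$ which is ample on $Y_+$ and antiample on $Y_-$. If we identify the derived categories of $Y_+$ and $Y_-$ using an NCCR of $R_{\bar P}$, then the two ways of tensoring with $\cO(1)$ differ by an autoequivalence. We factor this autoequivalence into spherical twists, keeping control of the cohomological degrees of the partial products. From the factorization we build a directed category, and in it a generator with no positive self-extensions. The module $N$ is obtained from this generator, and its summands are not required to have rank one.

\subsection*{Harmonic extension}
The main difficulty comes from the vertices of $P$ which project to the interior of $\bar P$. An NCCR of $R_{\bar P}$ built from rank one modules is a family of integer-valued functions on the corners of $\bar P$, and to obtain tilting bundles on $Y_\pm$ these functions must be extended to the interior vertices. We choose the extensions which minimize a Dirichlet energy, with edge weights for which affine functions are harmonic. The required vanishing of cohomology is then a maximum principle. As the weights vary the minimizers jump, and each jump is a spherical twist. When the weight of an edge reaches zero, the bundle is tilting on both sides of the corresponding flop. This lets us travel from $Y_+$ to $Y_-$.

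\subsection*{Further context}
Other proofs of Broomhead's theorem were given by Ishii--Ueda \cite{IU15} and \v{S}penko--Van den Bergh \cite{SV20b}. In higher dimensions the conjecture is known when the class group has rank at most one \cite{VdB04,Tom,MS26} and for quasi-symmetric weights \cite{SV17}. It is also known for special families, among them certain Hibi rings and total spaces of vector bundles \cite{HN19,MS25,HN26}. There is a toric fourfold with class group of rank two which has an NCCR but none built from rank one modules \cite{SV17,SV20a}.

We use several ideas from earlier work. The strategy of Proposition \ref{prop:base}, in which a polygon is embedded in a triangle and a tilting bundle is restricted, is that of \cite{SV20b}. Harmonic extension replaces their convex induction, which rounds at one vertex at a time. For smooth projective crepant resolutions, the existence of tilting bundles realizing a given dimer algebra and their wall-crossing are due to Ishii--Ueda \cite{IU16}. The comparison principle for minimizers is standard in discrete convex analysis \cite{Mur}. Our treatment of a single flop combines the description of window shifts as spherical twists \cite{HLS} with Tomonaga's description of windows by upper sets \cite{Tom}. The directed category is modeled on those of Seidel \cite{Sei}, and the use of silting reduction follows \cite{IY}. Related passages from a toric diagram to one of the next dimension appear in mirror symmetry \cite{FU} and in physics \cite{FH}.

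\subsection*{Organization}
In Section \ref{sec:stacks} we review toric stacks and give a criterion for a sum of line bundles to be tilting. In Section \ref{sec:harmonic} we construct such sums by harmonic extension and describe how they depend on the weights. In Section \ref{sec:flips} we change the triangulation and obtain the factorization into twists. In Section \ref{sec:directed} we construct the directed category and its generator, and in Section \ref{sec:nccr} we show that the generator gives an NCCR.

\subsection*{Notation}
We work over $\bC$. We write $D(Y)$ for the bounded dg derived category of coherent sheaves on $Y$. All functors and tensor products are derived. An object \emph{generates} a category if the smallest thick subcategory containing it is the whole category. For a complex $C$ we write $C \leq a$ if $H^i(C) = 0$ for all $i > a$. An object $X$ is \emph{presilting} if $\RHom(X,X) \leq 0$. It is \emph{tilting} if it generates and $\RHom(X,X)$ is concentrated in degree zero.

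We write $M \cong \bZ^3$ for the lattice of affine functions $\bZ^2 \to \bZ$. All of our objects are equivariant for the torus with character lattice $M$. Morphism complexes are summed over all weights, hence are $M$-graded. The dual $C^\vee$ is the graded dual, and we suppress shifts of this grading.

\section{Toric stacks and sign patterns}\label{sec:stacks}

Let $A \subset \bZ^2$ be a finite set not contained in a line, so that $M \subset \bZ^A$. To a simplicial complex $\Sigma$ with vertices in $A$ we associate the smooth stack
\[
Y_\Sigma := \big[\, \{ x \in \bC^A \mid \{v \mid x_v = 0\} \in \Sigma \} \,\big/\, \Hom(\bZ^A/M, \bC^\times) \,\big].
\]
Subcomplexes give open substacks, and points of $A$ which are not vertices of $\Sigma$ play no role. An integer-valued function $f$ on the vertices defines a line bundle $\cO(f)$. Writing $\Sigma[f<0]$ for the subcomplex induced on the vertices where $f$ is negative, we have
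\begin{equation}\label{eq:coh}
H^i(Y_\Sigma, \cO(f)) = \bigoplus_{m \in M} \widetilde H^{i-1}\big(\Sigma[f+m<0]\big),
\end{equation}
where $\widetilde H^{-1}(\varnothing) = \bC$; see for example \cite{BH,SV20b}.

Now suppose that $\Sigma$ triangulates a convex polygon $\bar P$ and that its boundary vertices are exactly the corners of $\bar P$. Then $Y_\Sigma$ is a Deligne--Mumford stack with trivial canonical bundle, proper over the spectrum of $\bar R := R_{\bar P}$. The boundary cycle defines an open substack $V \subset Y_\Sigma$ which does not depend on $\Sigma$. Its complement $Z$ is the fiber over the torus fixed point. Grothendieck duality and local duality give
\begin{equation}\label{eq:duality}
\begin{aligned}
\RHom(E,F) &\cong \RHom_{\bar R}(\RHom(F,E), \bar R), \\
\RHom_Z(E,F) &\cong \RHom(F,E)^\vee[-3],
\end{aligned}
\end{equation}
where the subscript $Z$ denotes support in $Z$.

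\begin{definition}\label{def:frame}
A \newword{frame} on $\Sigma$ is a finite nonempty family of integer-valued functions $f_i$ on its vertices such that every function $g = f_i - f_j + m$, with $m \in M$, has the following properties.
\begin{enumerate}
\item[(a)] The boundary vertices where $g<0$ form an arc, possibly empty or the whole cycle.
\item[(b)] Each component of $\Sigma[g<0]$ and of $\Sigma[g \geq 0]$ contains a boundary vertex.
\end{enumerate}
We also refer to the bundle $T = \bigoplus_i \cO(f_i)$ as a frame.
\end{definition}

\begin{lemma}\label{lem:frame}
For $g$ as above, $\Sigma[g<0]$ is empty if $g \geq 0$ on the boundary and is acyclic otherwise. Thus $\RHom(T,T)$ is the algebra $\Lambda := \End(T|_V)$, placed in degree zero. If $\Lambda$ has finite global dimension then $T$ is tilting.
\end{lemma}

\begin{proof}
By (a) and (b) the complex $\Sigma[g<0]$ is empty or connected, according to whether it misses or meets the boundary. By (b) its complement in the plane is connected, so it has no first cohomology. The second claim now follows from (\ref{eq:coh}).

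If $\Lambda$ has finite global dimension then $\RHom(T,E)$ is a perfect $\Lambda$-module for every $E$. Hence $\thick(T)$ and its right orthogonal form a semiorthogonal decomposition of $D(Y_\Sigma)$, and by (\ref{eq:duality}) this decomposition is orthogonal. A line bundle is indecomposable and receives a nonzero map from $T$, so it lies in $\thick(T)$. Line bundles generate $D(Y_\Sigma)$, and the lemma follows.
\end{proof}

We say that an equivalence $D(Y_{\Sigma'}) \to D(Y_\Sigma)$ is \newword{trivial on $V$} if it commutes with restriction to $V$ up to isomorphism.

\begin{lemma}\label{lem:rigid}
Let $T$ be a tilting frame and let $\Theta$ be an autoequivalence of $D(Y_\Sigma)$ which is trivial on $V$. If $\Theta T \cong T$ then $\Theta$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
An isomorphism $\Theta T \cong T$ restricts to an automorphism of $T|_V$. Since $\End(T) = \End(T|_V)$, we may assume this restriction is the identity. Then $\Theta$ induces the identity on $\End(T)$, so it corresponds to the diagonal bimodule.
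\end{proof}

An object $S \in D(Y_\Sigma)$ is \emph{spherical} if it is supported on $Z$ and $\RHom(S,S) \cong \bC \oplus \bC[-3]$. In this case
\[
\tau_S(E) := \fib\big(E \to \RHom(E,S)^\vee \otimes S\big)
\]
is an autoequivalence which is trivial on $V$. It is the inverse of the twist of \cite{ST}. The following definition records the degree bounds that we will need.

\begin{definition}\label{def:contract}
A pair $(T,T')$ of tilting objects of $D(Y_\Sigma)$ is \newword{admissible} if $\RHom(T,T') \leq 1$. If moreover $T' \cong \tau_S T$ for a spherical object $S$, we write $T \step T'$.

One admissible pair \newword{contracts} to another if it can be carried to it, through admissible pairs, by finitely many operations of the following two kinds: replace $(T,T')$ by $(T'',T')$ where $T \step T''$, or replace $(T,T')$ by $(T,T'')$ where $T'' \step T'$.
\end{definition}

\section{Tilting bundles from Dirichlet energies}\label{sec:harmonic}

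We first fix the setting for the rest of the paper. Let $Q$ be as in Theorem \ref{thm:intro}. If the theorem fails for $Q$, there are $t_n \to \infty$ and lattice polytopes $P_n$ without NCCRs such that the vertices of $t_n^{-1}P_n$ converge to those of $Q$. So we consider any sequence with this convergence property, and we will construct an NCCR of $R_{P_n}$ for all large $n$. We drop $n$ from the notation. All statements are made for sufficiently large $n$, and \emph{bounded} means bounded independently of $n$.

After applying an element of $GL_3(\bZ)$, we may assume that forgetting the last coordinate sends no three vertices of $Q$ into a line. The vertices of $P$ are then the points $(v,h(v))$ for a set $A \subset \bZ^2$ and a function $h \colon A \to \bZ$. Let $\bar P$ be the convex hull of $A$, and let $\partial A$ be its set of corners. A function on a subset of $A$ is \newword{nearly affine} if it differs from a real affine function by a bounded amount. For a family of functions the bound is required to be uniform.

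Let $\Gamma$ be a graph whose vertices lie in $\bZ^2$ and are divided into boundary and interior vertices. Recall that a function $\cE$ of integer vectors is \emph{submodular} if $\cE(\max(f,f')) + \cE(\min(f,f')) \leq \cE(f) + \cE(f')$. Affine functions of $f$ and the squares $(f(v)-f(w))^2$ are examples.

\begin{definition}
An \newword{energy} on $\Gamma$ is a real-valued function $\cE$ of the integer-valued functions $f$ on the vertices such that
\begin{enumerate}
\item $\cE$ is a sum of submodular functions, each depending only on the values of $f$ at a set of pairwise adjacent vertices, and
\item for $m \in M$ the difference $\cE(f+m) - \cE(f)$ depends only on $m$ and the boundary values of $f$.
\end{enumerate}
It is \newword{strict} if the sum in (1) can be chosen to include a positive multiple of $(f(v)-f(w))^2$ for each edge $vw$ with an interior endpoint. A \newword{minimizer} is a function of least energy among those with the same boundary values.
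\end{definition}

By (2), if $f$ is a minimizer then so is $f+m$ for any $m \in M$. In particular we may add integer constants to minimizers.

\begin{lemma}\label{lem:exchange}
Let $f$ and $f'$ be minimizers. Let $C$ be a component of the subgraph induced on $\{f<f'\}$, and suppose that $C$ contains no boundary vertex. Then exchanging the values of $f$ and $f'$ on $C$ produces two minimizers. If the energy is strict then $f=f'$ at every vertex outside $C$ and adjacent to $C$.
\end{lemma}

\begin{proof}
On a set of pairwise adjacent vertices which meets $C$, the two new functions are $\max(f,f')$ and $\min(f,f')$. Thus no term of $\cE(f) + \cE(f')$ increases under the exchange. The boundary values are unchanged, so both new functions are minimizers and no term decreases either. For an edge $vw$ with $v \in C$ and $w \notin C$, the sum of the two squares decreases by $2(f'(v)-f(v))(f(w)-f'(w))$. In the strict case this forces $f(w)=f'(w)$.
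\end{proof}

A \newword{stress} on $\Gamma$ is a system of edge weights $c_{vw} \geq 0$ with $\sum_w c_{vw}(w-v) = 0$ at each interior vertex $v$. We set
\[
q_c(f) := \sum_{vw} c_{vw}\,(f(v)-f(w))^2
\]
and write $q_c(\cdot,\cdot)$ for the associated bilinear form. The stress condition says that $q_c(\ell,u)=0$ whenever $\ell$ is real affine and $u$ vanishes on the boundary. Hence $q_c(f-\varphi)$ is an energy for any real function $\varphi$; we always take $\varphi$ to vanish on the boundary.

By a classical observation of Maxwell, a concave piecewise affine function on a polygon defines a stress on its graph of creases. The weight of an edge is the size of the jump of the gradient across it, divided by its length. The stress condition holds because the jumps around an interior vertex sum to zero. This condition is invariant under scaling, and we will compute such weights after dividing all coordinates by $t_n$.

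We call a stress \newword{stable} if each weight is either zero for all $n$ or has a positive limit, and if the edges of positive weight connect every interior vertex to the boundary. Then $q_c$ is uniformly positive definite on functions which vanish on the boundary. We will use the following estimate.
\begin{enumerate}
\item[$(*)$] Let $c$ be stable and $W$ bounded, and let $f$ minimize $q_c(f-\varphi)+W(f)$. If the boundary values of $f$ are within a bounded distance of a real affine function $\ell$, then $f-\varphi-\ell$ is bounded, with a bound independent of $\varphi$.
\end{enumerate}
Indeed, let $u$ be the real harmonic extension of the boundary values. Then $u-\ell$ is bounded by the maximum principle, and $q_c(f-\varphi) = q_c(f-\varphi-u) + q_c(u)$. Comparing $f$ with a rounding of $\varphi+u$ bounds $q_c(f-\varphi-u)$.

Our first application is a version of Broomhead's theorem with control on the summands.

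\begin{proposition}\label{prop:base}
There is a finite family of nearly affine functions $f_i \colon \partial A \to \bZ$ which satisfies condition (a) of Definition \ref{def:frame} and for which $\Lambda = \End(\bigoplus_i \cO_V(f_i))$ has finite global dimension.
\end{proposition}

\begin{proof}
Choose lattice triangles $\Delta$ such that $t_n^{-1}\Delta$ converges to a triangle which contains the projection of $Q$ in its interior and has no side parallel to a side of that projection. Consider the least concave function on $\Delta$ which is $1$ on $\bar P$ and $0$ at the corners of $\Delta$. Its creases and the sides of $\Delta$ form a plane graph $\Gamma$ with a stable stress $c$. The interior vertices of $\Gamma$ are the points of $\partial A$, and $\bar P$ is a face.

The integer-valued functions on the corners of $\Delta$ form finitely many classes modulo $M$, and we choose one function from each class. For generic $\varphi$ with $|\varphi| \leq 1$, each of these has a unique extension $f_i$ minimizing $q_c(f-\varphi)$. Any function on three points is real affine, so the $f_i$ are nearly affine by $(*)$.

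Let $g=f_i-f_j+m$. Lemma \ref{lem:exchange} and uniqueness show that every component in $\Gamma$ of $\{g<0\} = \{f_i+m<f_j\}$ contains a corner of $\Delta$. The same holds for $\{g \geq 0\} = \{f_j<f_i+m+1\}$. The corners are pairwise adjacent, so each of these two sets is connected or empty. By planarity they cannot alternate around the face $\bar P$. This is condition (a).

Now triangulate $\bar P$ by diagonals, obtaining a triangulation $\Sigma$ of $\bar P$ inside a triangulation $\widehat\Sigma$ of $\Delta$. The $f_i$ form a frame on $\widehat\Sigma$. Its endomorphism algebra is the skew group algebra of the quotient singularity $R_\Delta$, so by Lemma \ref{lem:frame} it is tilting. Its restriction to the open substack $Y_\Sigma$ still generates. This restriction is a frame by (a), hence is tilting. Since $Y_\Sigma$ is smooth and proper over $\Spec \bar R$, the algebra $\Lambda$ has finite global dimension.
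\end{proof}

We fix this family and this algebra $\Lambda$ from now on. Let $\Sigma$ be a triangulation of $\bar P$ with vertices in $A$. An energy on its $1$-skeleton is \newword{generic} if each $f_i$ has a unique minimizing extension. By Lemma \ref{lem:exchange} these extensions form a frame, as in the proof just given. By Lemma \ref{lem:frame} this frame is tilting, and we denote it by $T(\cE)$.

We call a stress \emph{positive} if it is positive on all edges with an interior endpoint. A \newword{standard energy} is a generic energy $q_c(f-\varphi)$ with $c$ stable and $\varphi$ bounded. Its frame is nearly affine by $(*)$.

\begin{example}\label{ex:P2}
Let $\Sigma$ be the triangle with corners $(1,0)$, $(0,1)$, $(-1,-1)$, subdivided at the origin, so that $Y_\Sigma$ is the total space of $\omega_{\bP^2}$. A minimizer takes at the origin the integer nearest to $\varphi(0)$ plus the average of its boundary values. The three classes of boundary values give the bundle $\cO(a) \oplus \cO(a+1) \oplus \cO(a+2)$, for an integer $a$ depending on $\varphi$. As $\varphi(0)$ decreases, $\cO(a)$ is replaced by $\cO(a+3)$. This is the effect of $\tau_S$ for $S = \cO_{\bP^2}(a)$.
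\end{example}

The next result generalizes the example. The essential point is that the stress can be changed at will while all jumps go in a prescribed direction.

\begin{proposition}\label{prop:vary}
Let $c_0$ and $c_1$ be stable stresses on $\Sigma$. Let $\cE_0(f) = q_{c_0}(f-\varphi_0)+W(f)$ be a generic energy, where $\varphi_0$ and $W$ are bounded. Assume either that $c_1$ is positive, or that $c_0$ is positive and $W=0$. Then there are standard energies $\cE'$ and $\cE''$ with stress $c_1$ and a chain
\[
T(\cE'') \step \cdots \step T(\cE_0) \step \cdots \step T(\cE'),
\]
each term of which is a sum of line bundles $\cO(f)$ with $f$ nearly affine.
\end{proposition}

\begin{proof}
For $0 \leq s \leq 1$ put $q_s = (1-s)q_{c_0} + s q_{c_1}$. Given a constant $K$, define $\varphi_s$ by the initial value $\varphi_0$ and the equation
\[
-2\,q_s(\dot\varphi_s,u) = K \sum_v u(v) \qquad \text{for all $u$ vanishing on the boundary.}
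\]
Given also a real function $z$ on the interior vertices with $|z| \leq 1$, set
\[
\cE_s(f) := q_s(f-\varphi_s) + (1-s)W(f) + s\sum_v z(v)f(v).
\]
This differs from $(1-s)\cE_0 + s q_{c_1}$ by an affine function of $f$. It is therefore an energy, and it is strict for $0<s<1$. The last term can be absorbed by a bounded change of $\varphi_s$. Thus by $(*)$, if $f$ is a minimizing extension of some $f_i$, then $f-\varphi_s$ is nearly affine with a bound independent of $K$, $s$, and $z$.

For such an $f$ and a nonempty set $D$ of interior vertices we have
\begin{equation}\label{eq:drift}
\frac{d}{ds}\big(\cE_s(f) - \cE_s(f-\one_D)\big) = K|D| + 2(q_{c_1}-q_{c_0})(f-\varphi_s,\one_D) + O(1).
\end{equation}
The middle term does not change when an affine function is subtracted from $f-\varphi_s$, so it is bounded independently of $K$. We fix $K$, independent of $n$, so large that (\ref{eq:drift}) is always positive. Then $\varphi_s$ is bounded, and all minimizing extensions of the $f_i$ are nearly affine.

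Call two distinct functions \emph{tied} at time $s$ if they have the same boundary values and the same energy $\cE_s$. For fixed $s>0$, two ties with linearly independent differences confine $z$ to an affine subspace of codimension two, which varies smoothly with $s$. So for almost every $z$ this happens at no time $s>0$, and there are no ties at $s=1$. Fix such a $z$. Up to an additive constant, $\cE' := \cE_1$ is a standard energy.

Suppose that at time $s$ some $f_i$ has two minimizing extensions $f$ and $f'$, with $\mu := \max(f-f') \geq 1$. Apply Lemma \ref{lem:exchange} to $f'+\mu-1$ and $f$. It shows that $f-\one_D$ is a minimizer for some connected set $D$ of interior vertices. By the choice of $z$, the difference of any tie at time $s$ is a multiple of $\one_D$. The same argument then shows that the minimizing extensions of each $f_j$ form an unbroken string with step $\one_D$. The string cannot contain both $f$ and $f-2\cdot\one_D$. Indeed, the strict case of Lemma \ref{lem:exchange} would make $f-2\cdot\one_D+1$ equal to $f$ at the neighbors of $D$.

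Thus each $f_j$ has either one minimizing extension or two which differ by $\one_D$. By (\ref{eq:drift}) the larger is the minimizer just before time $s$ and the smaller is the minimizer just after. For fixed $n$ only finitely many functions occur as minimizers, so there are finitely many such times.

It remains to describe what happens at one of them. Write $f_j$ also for the largest minimizing extension, and let $J$ be the set of indices with two extensions. Write $i \sim j$ if $f_i-f_j$ agrees with an element of $M$ on $D$ and its neighbors; this element is unique. If $i \in J$ and $i \sim j$, then $j \in J$ by Lemma \ref{lem:exchange}. For $i \in J$ let $S_i$ be the cokernel of
\[
\textstyle\prod_{v \in D} x_v \colon \cO(f_i-\one_D) \to \cO(f_i).
\]
It depends only on the class of $i$. We claim that for all $j$
\begin{equation}\label{eq:delta}
\RHom(\cO(f_j),S_i) = \begin{cases} \bC & \text{if } j \sim i, \\ 0 & \text{otherwise.} \end{cases}
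\end{equation}

Put $g = f_i-f_j+m$ and $g' = g-\one_D$. A component of $\Sigma[g' \geq 0]$ missing the boundary would let us increase $f_j$ by Lemma \ref{lem:exchange}, so there is none. If a component $C$ of $\Sigma[g'<0]$ misses the boundary, the same lemma lets us increase $f_i-\one_D$ on $C$. This forces $C=D$ and $g=0$ on $D$, and strictness gives $g=0$ on the neighbors of $D$. Conversely, if $g$ vanishes on $D$ and its neighbors then $D$ is such a component.

In this exceptional case $\Sigma[g'<0]$ is the disjoint union of $\Sigma[g<0]$ and an acyclic complex. In every other case the two complexes are both empty or both acyclic. So (\ref{eq:delta}) follows from (\ref{eq:coh}).

For $i,j \in J$, the resolutions of $S_i$ and $S_j$ give
\[
\RHom(S_j,\cO(f_i-\one_D)) \cong \RHom(\cO(f_j),S_i)[-1].
\]
By (\ref{eq:duality}) it follows that $\RHom(\cO(f_i-\one_D),S_j)$ is $\bC[-2]$ if $i \sim j$ and zero otherwise. Together with (\ref{eq:delta}), this shows that the $S_i$ are spherical and that those from different classes are orthogonal. Moreover $\tau_{S_i}$ replaces $f_j$ by $f_j-\one_D$ for $j \sim i$ and fixes the other summands. We apply these twists one class at a time. At each stage $\RHom(T,S_i)$ lies in degree zero, so $\RHom(T,\tau_{S_i}T) \leq 1$.

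This gives the chain from $T(\cE_0)$ to $T(\cE')$. Taking $K$ large and negative reverses all jumps and gives the chain from $T(\cE'')$ to $T(\cE_0)$.
\end{proof}

\section{From the upper boundary to the lower boundary}\label{sec:flips}

Let $\Sigma_+$ and $\Sigma_-$ be the triangulations of $\bar P$ given by the upper and lower boundaries of $P$. Let $\Sigma_*$ be the one given by the upper boundary of the convex hull of the vertices of $P$ above $\partial A$. It has no interior vertices, so the $f_i$ define a frame $T_*$ on it. We write $Y_+$, $Y_-$, $Y_*$ for the three stacks, and we set $E(k) := E \otimes \cO(-kh)$. In this section we compare $Y_+$ and $Y_-$ with $Y_*$.

\begin{lemma}\label{lem:vanish}
Let $T$ and $T'$ be sums of line bundles on $Y_\Sigma$ given by nearly affine functions.
\begin{enumerate}
\item If every interior vertex of $\Sigma$ is a vertex of $\Sigma_+$, then $\RHom(T,T'(1)) \leq 1$.
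\item If $\Sigma$ is $\Sigma_+$ or $\Sigma_*$, then $\RHom(T,T'(k)) \leq 0$ for all $k \geq 1$. If $\Sigma=\Sigma_-$, the same holds for all $k \leq -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply (\ref{eq:coh}) to functions $g$ for which $g+kh$ is nearly affine.

For (1), write an interior vertex $v$ as a convex combination of its neighbors. The corresponding average of $h$ is less than $h(v)$ by an amount of order $t_n$. So $g$ is larger at some neighbor than at $v$. It follows that every component of $\Sigma[g \geq 0]$ meets the boundary, hence $\widetilde H^1(\Sigma[g<0])=0$.

For (2), the convexity of $-kh$ across each interior edge is of order $|k|t_n$, so the piecewise affine extension of $g$ is convex. The complex $\Sigma[g<0]$ is a deformation retract of the convex set on which this extension is negative.
\end{proof}

A \newword{move} $\Sigma \to \Sigma'$ either flips the diagonal of a convex quadrilateral or deletes an interior vertex of valence three. It involves four points of $A$. We divide them into the set $I_-$ of vertices of the edge or vertex which is removed, and its complement $I_+$. The move is \newword{downward} if, when the four points are lifted by $h$, the triangles of $\Sigma$ form the upper side of the resulting tetrahedron. It is \newword{upward} otherwise. Insertions of vertices are not allowed, so that $|I_-| \leq 2$. This inequality is the source of the degree bound in Lemma \ref{lem:window}.

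\begin{lemma}\label{lem:moves}
There is a sequence of downward moves from $\Sigma_+$ to $\Sigma_*$ and a sequence of upward moves from $\Sigma_-$ to $\Sigma_*$, both independent of $n$. Each triangulation in them carries a positive stable stress. For each flip there is a stable stress which vanishes on the flipped edge.
\end{lemma}

\begin{proof}
We work with $Q$, after perturbing its heights generically without changing the orientation of any four vertices. Choose an interior vertex $v$ of $\Sigma_+$ and lower it continuously until it meets the upper boundary of the convex hull of the other vertices. The upper boundary changes only when $v$ crosses the plane of an upper triangle $abc$ of that smaller hull, and by genericity it crosses one such plane at a time.

The moving point stays inside $Q$, so $a$, $b$, $c$ remain vertices. Hence either the four points project to a convex quadrilateral and an edge at $v$ is flipped, or $v$ projects into $abc$ and is deleted. The true position of $v$ lies above the plane of $abc$, so the move is downward. We repeat this until no interior vertex is left, and we arrive at $\Sigma_*$.

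The upper boundaries between and at the crossings give the required stresses. They persist for $t_n^{-1}P$ and converge as $n \to \infty$; at a flip we adjust the height of $v$ to keep the four points coplanar.

In the same way, upward moves lead from $\Sigma_-$ to a triangulation without interior vertices. From there we flip any diagonal across which the lifted surface fails to be concave. Each such flip is upward and raises the surface, so the process ends at $\Sigma_*$. When there are no interior vertices the conditions on stresses are vacuous.
\end{proof}

\begin{lemma}\label{lem:window}
Let $\Sigma \to \Sigma'$ be a downward move. Let $T$ and $T'$ be given by nearly affine extensions of the $f_i$ which are frames on both $\Sigma$ and $\Sigma'$, and suppose that $(T,T'(1))$ is admissible on $Y_\Sigma$. Then this pair contracts to $(\Psi T,\Psi(T'(1)))$ for an equivalence $\Psi \colon D(Y_{\Sigma'}) \to D(Y_\Sigma)$ which is trivial on $V$.
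\end{lemma}

\begin{proof}
Let $I = I_+ \cup I_-$, and let $\mathfrak Y$ be the stack of the complex obtained by adding the simplex $I$ to $\Sigma \cup \Sigma'$. The open substacks $Y_\Sigma$ and $Y_{\Sigma'}$ are the complements of $\{x_{I_+}=0\}$ and $\{x_{I_-}=0\}$, respectively. Both closed loci lie in the open chart
\[
[\bC^I/\Hom(H,\bC^\times)], \qquad H := \bZ^I/M.
\]
We use the word \emph{local} for restriction to this chart.

Order $H$ by declaring $a \leq b$ if $b-a$ has a representative which is nonnegative on $I_+$ and nonpositive on $I_-$. Let $p$ be the class of $\one_{I_+}$, which is also the class of $-\one_{I_-}$. The affine relation among the four points defines a strictly increasing homomorphism $\lambda \colon H \to \bR$, which we normalize by $\lambda(p)=1$. By (\ref{eq:coh}), the local complex $\RHom(\cO(a),\cO(b))$ lies in degree zero, and it has the following properties.
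\begin{itemize}
\item It is unchanged by restriction to $Y_\Sigma$ unless $a \geq b+p$.
\item It is unchanged by restriction to $Y_{\Sigma'}$ unless $b \geq a+p$.
\item After restriction to $Y_{\Sigma'}$ it is always $\leq 1$, because $|I_-| \leq 2$.
\end{itemize}

No two summands of $T$ have local classes with $b \geq a+p$. Otherwise some $g=f_i-f_j+m$ would be negative on $I_-$ and nonnegative on $I_+$. The Euler characteristics of $\Sigma[g<0]$ and $\Sigma'[g<0]$ would then differ by one, contradicting Lemma \ref{lem:frame}. The same applies to $T'(1)$. Also $\lambda$ is bounded on the classes of $T$ and $T'$, while $\lambda(-h) \to +\infty$ because the move is downward.

The \emph{window} of an upper set $\cI \subset H$ is $\cI \smallsetminus (\cI+p)$. Let $\cI_0$ be the upper set generated by the classes of $T$ and $T'(1)$, and let $\cI'$ be the one generated by those of $T'(1)$. By the last paragraph their windows contain the classes of $T$ and of $T'(1)$, respectively. The set $\cI_0 \smallsetminus \cI'$ is finite. Removing its elements in order of increasing $\lambda$ gives upper sets $\cI_0 \supset \cI_1 \supset \cdots \supset \cI_e = \cI'$, each obtained from the previous one by deleting a minimal element. Let $L_j$ be the sum of the local line bundles whose classes lie in the window of $\cI_j$.

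We construct objects $T_j \in D(\mathfrak Y)$ which lie locally in $\thick(L_j)$, starting from $T_0=T$. Let $w$ be the element deleted from $\cI_j$. Let $F$ be the restriction of $\cO(w)$ to $\{x_{I_-}=0\}$, and let $S=F|_{Y_\Sigma}$. For $a$ in the window of $\cI_j$, both $\RHom(\cO(a),F)$ and $\RHom(\cO(a),S)$ are $\bC$ if $a=w$ and zero otherwise. This is because $w$ is minimal and $a \not\geq w+p$.

The Koszul resolution of $F$ has terms $\cO(w-\one_J)$ for $J \subset I_-$. Those with $J \neq \varnothing$ lie in the window of $\cI_{j+1}$. Those with $J \neq \varnothing, I_-$ also lie in the window of $\cI_j$, so they contribute nothing to $\RHom(S,S)$. The term $\cO(w+p)$ contributes $\bC$ in degree $|I_+|-1+|I_-|=3$. Thus $S$ is spherical, and
\[
T_{j+1} := \fib\big(T_j \to \RHom(T_j,F)^\vee \otimes F\big)
\]
lies locally in $\thick(L_{j+1})$. It restricts to $\tau_S T_j$ on $Y_\Sigma$ and to $T$ on $Y_{\Sigma'}$.

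Consider the objects of $D(\mathfrak Y)$ which lie locally in $\thick(L_e)$. On this subcategory the restrictions to $Y_\Sigma$ and $Y_{\Sigma'}$ are fully faithful, since the cones of the maps on morphisms are computed locally. They are equivalences because the subcategory contains $T'(1)$. The resulting equivalence $\Psi$ satisfies $\Psi T \cong T_e$ and $\Psi(T'(1)) \cong T'(1)$.

It remains to check the degree bounds on $Y_\Sigma$. Computing on $Y_{\Sigma'}$, where $T_j=T$, we find that locally $\RHom(L_j,T_j) \leq 0$ and $\RHom(T_j,L_j) \leq 1$, and that $\RHom(T_j,T_j)$ lies in degree zero. On $Y_\Sigma$ we have locally $\RHom(L_j,L_k) \leq 0$ for $j \leq k$. Tensoring over $\End(L_j)$ and $\End(L_k)$ shows that, locally on $Y_\Sigma$,
\[
\RHom(T_j,T_{j+1}) \leq 1, \qquad \RHom(T_j,T'(1)) \leq 1, \qquad \RHom(T_0,T'(1)) \leq 0.
\]
The maps $T_{j+1} \to T_j$ are isomorphisms away from $\{x_{I_-}=0\}$. So the cones of
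\[
\RHom(T_j,T_{j+1}) \to \RHom(T_j,T_j), \qquad \RHom(T_0,T'(1)) \to \RHom(T_j,T'(1))
\]
are the same globally on $Y_\Sigma$ as they are locally. They are therefore $\leq 0$ and $\leq 1$, respectively. Globally $T_j$ is tilting and $(T_0,T'(1))$ is admissible. Hence $T_j \step T_{j+1}$, and each pair $(T_j,T'(1))$ is admissible.
\end{proof}

Choose standard energies with positive stresses on $\Sigma_+$ and $\Sigma_-$, and let $T_+$ and $T_-$ be their frames.

\begin{proposition}\label{prop:contract}
There are equivalences $\Psi_\pm \colon D(Y_*) \to D(Y_\pm)$, trivial on $V$, such that
\begin{align*}
(T_+,\,T_+(1)) \quad &\text{contracts to} \quad (\Psi_+T_*,\ \Psi_+(T_*(1))), \\
(T_-(1),\,T_-) \quad &\text{contracts to} \quad (\Psi_-(T_*(1)),\ \Psi_-T_*).
\end{align*}
\end{proposition}

\begin{proof}
We follow the downward moves of Lemma \ref{lem:moves}, carrying a pair $(T(\cE),T(\cE')(1))$ in which $\cE$ and $\cE'$ are standard energies with positive stress. Proposition \ref{prop:vary} lets us change the stress by a contraction: we use its forward chain on the first member and its backward chain on the second. All the intermediate pairs are admissible by Lemma \ref{lem:vanish}(1).

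Before a flip we change to a stress which vanishes on the flipped edge. The two energies are then energies for both triangulations, so Lemma \ref{lem:window} applies. After the flip we change back to a positive stress.

Before deleting a vertex $v$, put $\kappa=\sum_w c_{vw}$ and $\mu_w = c_{vw}/\kappa$, where $w$ runs over the three neighbors of $v$. We minimize the energy over $f(v)$, using the identity
\[
\sum_w c_{vw}(y-y_w)^2 = \kappa\Big(y-\sum_w \mu_w y_w\Big)^2 + \kappa\sum_{\{w,w'\}} \mu_w\mu_{w'}(y_w-y_{w'})^2.
\]
The result has the form $q_{c'}(f-\varphi)+W(f)$, where $c'$ is a positive stable stress on $\Sigma'$ and $0 \leq W \leq \kappa/4$. A partial minimum of a submodular function is submodular, and the neighbors of $v$ are pairwise adjacent. So the result is a generic energy on $\Sigma'$, and its minimizers are the restrictions of the old ones. Again Lemma \ref{lem:window} applies, and Proposition \ref{prop:vary} returns us to standard energies.

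The number of moves is independent of $n$, so all bounds remain uniform. We end on $\Sigma_*$, where the only frame extending the $f_i$ is $T_*$. Transporting all the contractions to $Y_+$ by the equivalences of Lemma \ref{lem:window} proves the first claim. For the second we replace $h$ by $-h$ and apply the same argument to the upward moves. This contracts $(T_-,T_-(-1))$, and we then tensor with $\cO(-h)$.
\end{proof}

\section{The directed category and its generator}\label{sec:directed}

We arrange the objects occurring in Proposition \ref{prop:contract} into one list of pairs $(T^+_j,T^-_j)$, for $0 \leq j \leq r$, with $T^\pm_j \in D(Y_\pm)$. The list passes in order through
\begin{gather*}
(T_+,T_-), \qquad (\Psi_+T_*,\,T_-), \qquad (\Psi_+T_*,\,\Psi_-T_*), \\
(\Psi_+(T_*(1)),\,\Psi_-(T_*(1))), \qquad (\Psi_+(T_*(1)),\,T_-(1)), \qquad (T_+(1),\,T_-(1)).
\end{gather*}
The third and fourth of these are consecutive, and we call the passage between them the \emph{jump}. At every other index one member stays fixed, and either $T^+_{j-1} \step T^+_j$ or $T^-_j \step T^-_{j-1}$.

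There are equivalences $\Phi_j \colon D(Y_-) \to D(Y_+)$, trivial on $V$, with $\Phi_jT^-_j \cong T^+_j$. The first is given by $\End(T_-)=\Lambda=\End(T_+)$. If $T^+_j=\tau_ST^+_{j-1}$ we put $S_j=S$, and if $T^-_{j-1}=\tau_ST^-_j$ we put $S_j=\Phi_{j-1}S$. In both cases we may take $\Phi_j=\tau_{S_j}\Phi_{j-1}$. At the jump we have $\Phi_{j-1}\Psi_- \cong \Psi_+$ by Lemma \ref{lem:rigid}, so we take $\Phi_j=\Phi_{j-1}$. There is no object $S_j$ for this index.

Let $U := Y_{\Sigma_+ \cup \Sigma_-}$, the union of $Y_+$ and $Y_-$ along $V$. The frames $T_\pm$ glue to a bundle $\sT$ on $U$ with $\End(\sT)=\Lambda$. The loci $Z_\pm = Y_\pm \smallsetminus V$ are closed in $U$, so we may regard the $S_j$ as objects of $D(U)$.

Consider the non-full dg subcategory of $D(U)$ on the ordered sequence $\sT, S_1, \dots, S_r$ defined as follows. We keep all morphisms from an earlier object to a later one, and none in the other direction. As endomorphisms of $S_j$ we keep only the scalars. As endomorphisms of $\sT$ we keep the truncation to degrees $\leq 0$, which is quasi-isomorphic to $\Lambda$. Let $\cG$ be the category of perfect modules over this directed category. We write $E_j$ for its object corresponding to $S_j$, $\rho \colon \cG \to D(U)$ for the tautological functor, and $\rho_\pm$ for its composites with restriction to $Y_\pm$.

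Let $\iota_0 \colon D(Y_-) \to \cG$ be the embedding which sends $T_-$ to $\sT$, and define
\[
\iota_jF := \fib\big(\iota_{j-1}F \to \RHom_\cG(\iota_{j-1}F,E_j)^\vee \otimes E_j\big),
\]
with $\iota_j=\iota_{j-1}$ at the jump. We set $X_j := \iota_j(T^-_j)$.

\begin{lemma}\label{lem:homs}
The objects $X_j$ generate $\cG$, and $\rho_\pm X_j \cong T^\pm_j$. For $i \leq j$ the functors $\rho_+$ and $\rho_-$ induce isomorphisms
\[
\RHom_\cG(X_i,X_j) \cong \RHom(T^+_i,T^+_j), \qquad \RHom_\cG(X_j,X_i) \cong \RHom(T^-_j,T^-_i).
\]
\end{lemma}

\begin{proof}
The object $\iota_{j-1}F$ is built from $\sT$ and the $E_l$ with $l<j$. So it receives no maps from $E_j$, and its maps to $E_j$ are computed by $\rho_+$. It follows that $\rho_+\iota_j \cong \Phi_j$. Also $\rho_-\iota_j$ is the identity, since $\rho_-$ kills the $E_l$. The cone of $\iota_jT_- \to \iota_{j-1}T_-$ is a nonzero sum of shifts of $E_j$, and $X_j$ generates the image of $\iota_j$. Hence the $X_j$ generate $\cG$.

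By induction $\RHom_\cG(\iota_jF,E_l)=0$ for $l \leq j$. For $i \leq j$ we therefore have $\RHom_\cG(\iota_jF,\iota_iF') \cong \RHom_\cG(\iota_jF,\iota_0F')$. The functor $\rho_-$ induces isomorphisms on all morphisms into $\sT$, as one checks on generators. This proves the second isomorphism.

For the first it suffices to treat morphisms to $\iota_jF$ from $\sT$ and from the $E_l$ with $l \leq j$. The case of $\sT$ is clear. The functor $\rho_+$ induces isomorphisms on morphisms from $E_l$ to later objects, so we may assume $j=l$. Put $F'=\Phi_{l-1}F$. Then $\RHom_\cG(E_l,\iota_lF) = \RHom(F',S_l)^\vee[-1]$, while
\[
\RHom(S_l,\tau_{S_l}F') = \fib\big(\RHom(S_l,F') \to \RHom(F',S_l)^\vee \otimes (\bC \oplus \bC[-3])\big).
\]
By (\ref{eq:duality}) the component of this map into the second summand is an isomorphism. So the first summand accounts for the whole fiber, as required.
\end{proof}

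Recall that morphisms in the quotient of a dg category by $\thick(X)$ are given by
\begin{equation}\label{eq:quotient}
\cone\big(\RHom(X,F') \otimes_{\RHom(X,X)} \RHom(F,X) \to \RHom(F,F')\big).
\end{equation}
We use the following form of silting reduction \cite{IY}.

\begin{lemma}\label{lem:lift}
Let $X$ be presilting. Suppose that for every object $F$ the total cohomologies of $\RHom(X,F)$ and $\RHom(F,X)$ are finitely generated over $H^0\RHom(X,X)$. Then every $F$ is isomorphic modulo $X$ to an object $\widetilde F$ with $\RHom(X,\widetilde F) \leq 0$ and $\RHom(\widetilde F,X) \leq 0$. If an object $\widetilde F$ with these two properties is presilting modulo $X$, then $X \oplus \widetilde F$ is presilting.
\end{lemma}

\begin{proof}
If the top degree of $\RHom(X,F)$ is $a>0$, replace $F$ by the cone of a map $X^{\oplus b}[-a] \to F$ which is surjective in that degree. This lowers the top degree, so after finitely many steps $\RHom(X,F) \leq 0$. Next, if the top degree of $\RHom(F,X)$ is $a>0$, replace $F$ by the fiber of a similarly chosen map $F \to X^{\oplus b}[a]$. This preserves the first condition and eventually achieves the second. The last claim follows from (\ref{eq:quotient}), in which the tensor product is $\leq 0$.
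\end{proof}

\begin{proposition}\label{prop:silting}
The category $\cG$ has a presilting generator $G$ which contains $X_0 \oplus X_r$ as a direct summand.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:homs} and \ref{lem:vanish}(2) the object $X_0 \oplus X_r$ is presilting. List the remaining $X_j$ in the order in which they appear when we carry out the first contraction of Proposition \ref{prop:contract} and then the second. At each stage the indices already listed form a set $\{0,\dots,a\} \cup \{b,\dots,r\}$, and the next index $j$ is $a+1$ or $b-1$. We claim that $X_j$ is presilting modulo the objects already listed.

Consider first the three objects $X_a$, $X_j$, $X_b$. During the first contraction the morphisms among them which increase the index are $\leq 1$, by Lemma \ref{lem:homs} and Definition \ref{def:contract}. The others are $\Lambda$ or $\RHom(T_-(1),T_-)$, hence are $\leq 0$. During the second contraction the morphisms which decrease the index are $\leq 1$. The others are $\Lambda$ or $\RHom(T_*,T_*(1))$, hence are $\leq 0$.

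In either case the three objects have a linear order in which the morphisms from an object to a strictly later one are $\leq 1$ and all others are $\leq 0$. By (\ref{eq:quotient}) this property passes to the quotient by any one of the objects. Indeed, the tensor product can reach degree two only when the object being killed lies strictly between the source and a later target. So $X_j$ is presilting modulo $X_a \oplus X_b$.

Next, for $i \leq l \leq k$ the objects $X_i$ and $X_k$ are orthogonal in both directions modulo $X_l$. This is because all the terms of (\ref{eq:quotient}) are computed on one of $Y_\pm$, where the image of $X_l$ generates. Thus, modulo $X_a \oplus X_b$, the object $X_j$ is orthogonal to all other listed objects. Killing these does not change its endomorphisms, and the claim follows.

The quotient of $\cG$ by $X_0=\sT$ is generated by the $E_j$, whose morphisms are unchanged. So its morphism complexes have finite-dimensional total cohomology. Applying Lemma \ref{lem:lift} repeatedly there gives a presilting generator of the form $X_r \oplus G'$. In $\cG$ itself, morphisms from and to $X_0$ are computed on $Y_+$ and $Y_-$, hence are finitely generated over $\Lambda$. So the lemma applies once more, and we take $G=X_0 \oplus X_r \oplus \widetilde{G'}$.
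\end{proof}

\section{The noncommutative resolution}\label{sec:nccr}

Put $\sG := \rho G \in D(U)$, and define
\[
C_k := \begin{cases}
\RHom_{Y_+}(\sG,\sG(k)) & k>0, \\
\RHom_\cG(G,G) & k=0, \\
\RHom_{Y_-}(\sG,\sG(k)) & k<0.
\end{cases}
\]
These complexes will be the graded pieces of the NCCR.

\begin{lemma}\label{lem:pieces}
For every $k$ we have $C_k \leq 0$, and $H^i\RHom_U(\sG,\sG(k)) \cong H^i(C_k)$ for $i \leq 2$.
\end{lemma}

\begin{proof}
Let $k>0$. Since $T_+$ is tilting, computing on $Y_+$ gives
\[
C_k \cong \RHom(T_+(k),\sG(k)) \otimes_\Lambda \RHom(T_+(1),T_+(k)) \otimes_\Lambda \RHom(\sG,T_+(1)).
\]
By Lemma \ref{lem:homs} the outer factors are $\RHom_\cG(X_0,G)$ and $\RHom_\cG(G,X_r)$, which are $\leq 0$. The middle factor is $\leq 0$ by Lemmas \ref{lem:frame} and \ref{lem:vanish}. So $C_k \leq 0$, and symmetrically $C_{-k} \leq 0$. The fiber of $\RHom_U(\sG,\sG(k)) \to C_k$ consists of the morphisms supported on $Z_-$. By (\ref{eq:duality}) it is $C_{-k}^\vee[-3]$, which lies in degrees at least three. This proves the lemma for $k>0$, and the case $k<0$ is symmetric.

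For $k=0$ we construct a triangle
\begin{equation}\label{eq:triangle}
\RHom_\cG(F,F') \to \RHom_U(\rho F,\rho F') \to \RHom_\cG(F',F)^\vee[-3]
\end{equation}
of $\cG$-bimodules. The complex $\Sigma_+ \cup \Sigma_-$ is a sphere, so by (\ref{eq:coh}) the part of $H^3(U,\cO)$ whose weight is the constant function $-1$ is one-dimensional. It defines a trace $\mathrm{R}\Gamma(U,\cO) \to \bC[-3]$. On sections supported on $Z_+$ or $Z_-$ this is, up to a nonzero scalar, the trace underlying (\ref{eq:duality}). It gives the second map in (\ref{eq:triangle}).

The composite of the two maps corresponds to a map $C_0 \to C_0^\vee[-3]$ of bimodules over $C_0$. Since $C_0 \leq 0$, the derived category of these bimodules has its standard t-structure, and the composite vanishes for degree reasons. We obtain a map of bimodules from the cone of the first map to the third term.

It suffices to check that this map is an isomorphism for $(F,F')=(X_i,X_j)$. If $i \leq j$, then by Lemma \ref{lem:homs} the first term maps isomorphically to $\RHom_{Y_+}(T^+_i,T^+_j)$. The cone is thereby identified with $\RHom_{Z_-}(T^-_i,T^-_j)$, and our map is the duality isomorphism (\ref{eq:duality}) on $Y_-$. The case $i \geq j$ is symmetric. Setting $F=F'=G$ in (\ref{eq:triangle}) completes the proof.
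\end{proof}

\begin{theorem}\label{thm:main}
The algebra $B := \bigoplus_{k \in \bZ} H^0\RHom_U(\sG,\sG(k))$ is an NCCR of $R := R_P$.
\end{theorem}

\begin{proof}
Let $\widetilde U$ be the toric Deligne--Mumford stack of the fan over the proper faces of $P$, and let $\pi \colon \widetilde U \to \Spec R \smallsetminus \{0\}$ be the map to its coarse moduli space. The integral affine functions on $P$ are the $m-kh$ with $m \in M$ and $k \in \bZ$. So $U=[\widetilde U/\bC^\times]$, and $R$ is graded by $k$. Pull $\sG$ back to $\widetilde U$ and set $\cF := \pi_*(\sG^\vee \otimes \sG)$. Then
\[
\mathrm{R}\Gamma(\cF) = \bigoplus_k \RHom_U(\sG,\sG(k)).
\]

\emph{The Cohen--Macaulay property.} No facet of $P$ is vertical, so $\Spec R \smallsetminus \{0\}$ is covered by the affine open sets on which a monomial $y$ of nonzero degree is invertible. If $y$ has positive degree then this open set lies over $Y_+$. The sections of $\cF$ on it are obtained by inverting $y$ in $\bigoplus_{k>0}C_k$, hence are $\leq 0$. The same holds for $y$ of negative degree. Thus $\cF$ has no cohomology sheaves in positive degrees.

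Since $\pi$ is proper and crepant, $\cF$ is isomorphic to its derived dual. It therefore has no cohomology sheaves in negative degrees either, and it is a maximal Cohen--Macaulay sheaf on $\Spec R \smallsetminus \{0\}$. By Lemma \ref{lem:pieces} we have $H^1(\cF)=H^2(\cF)=0$. Hence $B=H^0(\cF)$ is a maximal Cohen--Macaulay module over the four-dimensional ring $R$. We also see that each $C_k$ is concentrated in degree zero, where it equals $B_k$.

\emph{The reflexive module.} Over the union of the torus orbits of codimension at most one, $\pi$ is an isomorphism and $\cF$ is locally free. There the derived fibers of $\sG$ lie in a single degree, which is zero because $\sT$ is a summand. So $\sG$ is a vector bundle on this open set. Its sections form a reflexive $R$-module $N$, and $B=\End_R(N)$ because both sides are reflexive.

\emph{The global dimension.} The algebra $B$ is finite over $R$ and graded by $M \oplus \bZ$. It suffices to show that every finite-dimensional graded right $B$-module $L$ is perfect.

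We first note that finite-dimensional graded $B_0$-modules are perfect. As $G$ is tilting, such a module corresponds to a module with finite-dimensional cohomology over the directed category defining $\cG$. By directedness and induction along the sequence of objects, it is built from finitely many copies of the $E_j$ and a complex of $\Lambda$-modules with finite-dimensional cohomology. The latter is perfect because $\Lambda$ has finite global dimension.

The object $\rho X_r$ is obtained by gluing $T_+(1)$ and $T_-(1)$ along $V$. Every automorphism of $T_+|_V$ extends to $Y_+$, so $\rho X_r \cong \sT(1)$. Thus $\sT(k)$ is a summand of both $\sG(k)$ and $\sG(k-1)$. Regard $L$ as a contravariant functor on the additive category generated by the $\sG(k)$ and their summands, and write $\Hom$ for degree zero morphisms on $U$. Define
\[
L'_k := L(\sT(k)) \otimes_\Lambda \Hom(-,\sT(k)), \qquad L''_k := L(\sG(k)) \otimes_{B_0} \Hom(-,\sG(k)).
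\]
These are perfect, and all but finitely many vanish. The differences of the natural maps $L'_k \to L''_k$ and $L'_k \to L''_{k-1}$ give a complex
\begin{equation}\label{eq:resolution}
\bigoplus_k L'_k \longrightarrow \bigoplus_k L''_k \longrightarrow L.
\end{equation}

We evaluate this complex on $\sG(l)$. For $k>l$ the composition map
\[
\Hom(\sT(k),\sG(k)) \otimes_\Lambda \Hom(\sG(l),\sT(k)) \to \Hom(\sG(l),\sG(k))
\]
is an isomorphism. Indeed, its three terms are the full morphism complexes on $Y_+$, where $\sT(k)$ is tilting. So $L'_k \to L''_k$ is an isomorphism on $\sG(l)$. For $k<l$ the same argument on $Y_-$ shows that $L'_{k+1} \to L''_k$ is an isomorphism on $\sG(l)$. After cancelling these terms only $L''_l(\sG(l))=L(\sG(l))$ remains. Thus (\ref{eq:resolution}) is an exact triangle, and $L$ is perfect.
\end{proof}

By the reduction at the start of Section \ref{sec:harmonic}, this proves Theorem \ref{thm:intro}.

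\begin{proof}[Proof of Corollary \ref{cor:density}]
The tuples with four coplanar points lie on a hypersurface, so they number $o(t^{3d})$. After division by $t$, the remaining tuples under consideration lie in the set $\Omega \subset [-1,1]^{3d}$ of tuples in convex position with no four points coplanar. This set is nonempty, relatively open, and semialgebraic. Given $\delta>0$, choose a finite union $\Omega' \subset \Omega$ of closed boxes whose volume is at least $1-\delta$ times that of $\Omega$. By Theorem \ref{thm:intro} and compactness, for large $t$ every lattice tuple in $t\Omega'$ defines a ring with an NCCR. So the lower limit of the proportion is at least $1-\delta$.
\end{proof}

\begin{thebibliography}{VdB23}

\bibitem[BH09]{BH}
L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009), 277--301.

\bibitem[Bro12]{Bro}
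N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1011.

\bibitem[FH18]{FH}
S.~Franco and A.~Hasan, \emph{3d printing of 2d $\mathcal N=(0,2)$ gauge theories}, arXiv:1801.00799 (2018).

\bibitem[FU14]{FU}
M.~Futaki and K.~Ueda, \emph{Tropical coamoeba and torus-equivariant homological mirror symmetry for the projective space}, Comm. Math. Phys. \textbf{332} (2014), 53--87.

\bibitem[HLS16]{HLS}
D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299.

\bibitem[HaN26]{HN26}
N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649 (2026).

\bibitem[HiN19]{HN19}
A.~Higashitani and Y.~Nakajima, \emph{Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. (N.S.) \textbf{25} (2019).

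\bibitem[IU15]{IU15}
A.~Ishii and K.~Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. \textbf{19} (2015), 3405--3466.

\bibitem[IU16]{IU16}
A.~Ishii and K.~Ueda, \emph{Dimer models and crepant resolutions}, Hokkaido Math. J. \textbf{45} (2016), 1--42.

\bibitem[IY18]{IY}
O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[MS25]{MS25}
A.~Malter and A.~Sheshmani, \emph{Towards non-commutative crepant resolutions of affine toric Gorenstein varieties}, arXiv:2509.11664 (2025).

\bibitem[MS26]{MS26}
A.~Malter and A.~Sheshmani, \emph{Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802 (2026).

\bibitem[Mur03]{Mur}
K.~Murota, \emph{Discrete convex analysis}, SIAM, Philadelphia, 2003.

\bibitem[Sei08]{Sei}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

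\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[\v{S}V17]{SV17}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[\v{S}V20a]{SV20a}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities I}, Int. Math. Res. Not. IMRN (2020), 8120--8138.

\bibitem[\v{S}V20b]{SV20b}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities II}, J. Noncommut. Geom. \textbf{14} (2020), 73--103.

\bibitem[Tom25]{Tom}
R.~Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252 (2025).

\bibitem[VdB04]{VdB04}
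M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, Berlin, 2004, pp.~749--770.

\bibitem[VdB23]{VdB23}
M.~Van den Bergh, \emph{Noncommutative crepant resolutions, an overview}, Proc. Int. Cong. Math. 2022, vol.~2, EMS Press, 2023, pp.~1354--1391.

\end{thebibliography}

\end{document}
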